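# A short proof of Morita's theorem on potentially crystalline and semi-stable representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a $p$-adic field whose residue field has a finite $p$-basis. Morita proved that a $p$-adic representation of $G_K$ is potentially crystalline, or potentially semi-stable, if and only if its restriction to the perfection $K^{\mathrm{pf}}$ is. We give a direct proof that uses no Sen theory and no de Rham periods. Its main step is to lift one approximate idempotent. The proof works for an arbitrary residue field.

## 1. Introduction

Let $K$ be a complete discretely valued field of characteristic $0$ with residue field $k$ of characteristic $p$. Fix lifts $(b_i)_{i\in I}$ in $\mathcal O_K$ of a $p$-basis of $k$, and compatible $p$-power roots of them. Let $K^{\mathrm{pf}}$ be the completion of $K(b_i^{1/p^\infty}:i\in I)$. It is discretely valued, with perfect residue field $k^{\mathrm{pf}}$.

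**Theorem 1.** *A $p$-adic representation $V$ of $G_K$ is potentially crystalline (resp. potentially semi-stable) if and only if its restriction to $G_{K^{\mathrm{pf}}}$ is.*

**Previous work.** For finite $I$ this is Morita's theorem [M2, Theorem 1.1]. His proof uses Brinon's Sen theory [Br1], its lift to $B_{\mathrm{dR}}$ by Andreatta and Brinon [AB], and his own analysis of de Rham representations [M1]. It must then show that the resulting differential operators preserve crystalline periods inside de Rham periods.

There is a second route to the semi-stable half. For finite $I$, the de Rham property descends from $K^{\mathrm{pf}}$ to $K$ by [M1], or by Gao's more general theorem [Ga]. One then applies Ohkubo's $p$-adic monodromy theorem [Oh], which holds for any $I$. Ohkubo's proof uses a Dieudonné–Manin classification over $\widetilde B^+_{\mathrm{rig}}$, a generalization of Sen's theorem, and a theorem of type $H^1_g=H^1_{\mathrm{st}}$. The recent monodromy theorems [DMY, Du] concern local systems on rigid spaces and need much more machinery.

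**What is new.**

1. The proof below uses none of these results. Beyond the basic formalism of period rings, it quotes three classical facts: multiplicativity of Gauss norms, the description of the tilt of a cyclotomic tower, and Ax's lemma.
2. One argument treats the crystalline and semi-stable cases together.
3. The set $I$ may be infinite. I have not found Theorem 1 in this generality in the literature. It gives a short deduction of Ohkubo's theorem from Berger's (Corollary 7).

**The idea.** We map crystalline periods to a complete valued *field* $\Omega$, where one can divide by $t$. This creates no new $G_{K^{\mathrm{pf}}}$-invariants (§4). For a generator $\tau$ of the Kummer tower, $\tau-1$ is a small perturbation of a diagonal operator with a gap in its spectrum. The corresponding spectral projector commutes with $G_{K^{\mathrm{pf}}}$, so it turns a basis of periods over $K^{\mathrm{pf}}$ into a basis of analytic periods (§5). The Taylor series of these are periods over $K$ (§6).

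The gap estimate is the one underlying Tate's normalized traces [Ta, Br1]. The projector is a non-archimedean Riesz projector. The view of decompletion as passage to analytic vectors is that of Berger and Colmez [BC]. The final Taylor series, made convergent by a power of Frobenius, is adapted from [M2, §4].

## 2. Notation and quoted results

Let $C$ be the completed algebraic closure of $K$. All Galois groups are viewed as groups of automorphisms of $C$. Let $K_0\subset K$ be the Cohen subfield containing the $b_i$. It is complete, with uniformizer $p$ and residue field $k$, and $K/K_0$ is finite. The completion of $K_0(b_i^{1/p^\infty}:i\in I)$ is $F=W(k^{\mathrm{pf}})[1/p]$. With $\chi$ the cyclotomic character, put
$$G=G_K,\qquad G'=G_{K^{\mathrm{pf}}},\qquad H=G'\cap\ker\chi,\qquad H_0=G_F\cap\ker\chi .$$
Then $H$ is normal in $G$ and open in $H_0$, and $H_0$ is normal in $G_{K_0}$.

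Let $v$ be the valuation of the tilt $C^\flat$, with $v(p^\flat)=1$. Let $A=W(\mathcal O_{C^\flat})$, with its Frobenius $\varphi$. The kernel of $\theta:A\to\mathcal O_C$ is generated by $\xi=[p^\flat]-p$. Put $\varepsilon=(1,\zeta_p,\dots)$, $q=[\varepsilon]$ and $t=\log q$.

Fix a nonzero $\varpi$ in the maximal ideal of $\mathcal O_K$. The literature takes a uniformizer or $p$, and either choice works below. Define cocycles $a=(a_i):G\to\mathbb Z_p^I$ and $\kappa:G\to\mathbb Z_p$ by
$$g(b_i^\flat)=\varepsilon^{a_i(g)}b_i^\flat,\qquad g(\varpi^\flat)=\varepsilon^{\kappa(g)}\varpi^\flat .$$
Thus $G'=\{g:a(g)=0\}$.

Fontaine's ring $A_{\mathrm{cris}}$ is the $p$-adic completion of $A[\xi^n/n!:n\ge1]$. It contains $[p^\flat]^p/p$. Put $B^+_{\mathrm{cris}}=A_{\mathrm{cris}}[1/p]$, $B_{\mathrm{cris}}=B^+_{\mathrm{cris}}[1/t]$ and $B_{\mathrm{st}}=B_{\mathrm{cris}}[\ell]$. Here $\ell$ is a polynomial variable with $g\ell=\ell+\kappa(g)t$. These are the period rings for fields with perfect residue field [Fo].

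We use the following standard results.

**(Q1) Period rings of $K$** ([Br2, Propositions 2.39, 2.50, 3.22], [Oh, §§3–4]). The $\mathcal O_{K_0}$-algebra $A_{\mathrm{cris},K}$ is the $p$-adic completion of the divided power polynomial algebra over $A_{\mathrm{cris}}$ in the elements $r_i=[b_i^\flat]-b_i$. The rings $B^+_{\mathrm{cris},K}$, $B_{\mathrm{cris},K}$ and $B_{\mathrm{st},K}$ are obtained from it as above. For $B=B_{\mathrm{cris},K}$ (resp. $B_{\mathrm{st},K}$) one has $B^G=K_0$ and
$$\dim_{K_0}(B\otimes_{\mathbb Q_p} V)^G\le\dim V .$$
By definition, $V$ is crystalline (resp. semi-stable) if equality holds. Equivalently, $B\otimes V$ has a $G$-invariant $B$-basis. "Potentially" means after restriction to a finite extension.

**(Q2) Gauss norms** ([FF, §1.4]). For every real $r>0$, the formula $|\sum p^n[x_n]|=\max_n p^{-n-rv(x_n)}$ defines a multiplicative ultrametric norm on $A[1/p]$. It induces the $(p,[p^\flat])$-adic topology on $A$. The Teichmüller map and the Galois action are continuous for this topology.

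**(Q3) Fontaine–Wintenberger** ([Wi, §4]). The ring $\mathcal O_{C^\flat}^{H_0}$ is the closure of $k^{\mathrm{pf}}[\varepsilon^{1/p^\infty}]$. The elements with finite $H_0$-orbit are dense in $\mathcal O_{C^\flat}$.

**(Q4) Ax's lemma** ([Ax]). Let $E$ be a complete valued extension of $\mathbb Q_p$, and let $x$ be algebraic over $E$. If all conjugates of $x$ lie within $\eta$ of $x$, then $x$ lies within $p^{p/(p-1)^2}\eta$ of $E$.

## 3. The easy implication

Suppose $V$ is crystalline or semi-stable over a finite extension $L/K$. The field $L'=LK^{\mathrm{pf}}$ is finite over $K^{\mathrm{pf}}$. Equivariant ring homomorphisms carry invariant bases to invariant bases. So it suffices to give $G_{L'}$-equivariant ring homomorphisms $B_{\mathrm{cris},L}\to B_{\mathrm{cris}}$ and $B_{\mathrm{st},L}\to B_{\mathrm{st}}$.

In this paragraph $b_i,r_i,\ell$ refer to $L$. The perfect residue field of $L'$ embeds canonically in $\mathcal O_{C^\flat}$, with $G_{L'}$-invariant image. Let $\beta_i$ be the image of the residue class of $b_i$. Then $v(b_i^\flat-\beta_i)\ge1/e$, where $e$ is the absolute ramification index of $L'$. If $p^{s-1}\ge e$, it follows that
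$$r_i':=[b_i^\flat]^{p^s}-[\beta_i]^{p^s}\in pA+[p^\flat]^pA\subset pA_{\mathrm{cris}} .$$
The ideal $pA_{\mathrm{cris}}$ has divided powers. Hence $\varphi^s$ extends to a map $A_{\mathrm{cris},L}\to A_{\mathrm{cris}}$ with $r_i\mapsto r_i'$. This map is equivariant, because it sends $b_i$ to the invariant element $[\beta_i]^{p^s}$. Inverting $p$ and $t$, and sending $\ell$ to $p^s\ell$, gives the required maps.

## 4. A field of periods

Take $r=\sqrt2$ in (Q2). Let $\Omega$ be the completion of $\operatorname{Frac}A$, and let $R$ be the closure of $A[1/p]$ in $\Omega$. The group $G_{K_0}$ acts continuously on $\Omega$ by isometries.

Since $\sqrt2$ is irrational, every nonzero $\sum p^n[x_n]$ has a unique largest term. So $\Omega$ has value group $p^{\mathbb Z+\sqrt2\,\mathbb Q}$, and its residue field is that of $C^\flat$, namely $\bar k$.

The canonical $G_F$-equivariant section $\bar k\to\mathcal O_{C^\flat}$ gives an embedding $\iota:F\to A[1/p]$ with $\theta\iota=\mathrm{id}$ and $\iota(b_i^{1/p^m})=[b_i^\flat]^{1/p^m}$. Inside $\Omega$ we write $F$ for $\iota(F)$. Note that $G$ need not fix $\iota(K_0)$.

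**Lemma 2.** *The identity of $A$ extends to a continuous equivariant ring map $B^+_{\mathrm{cris}}\to R$. For $s\ge2$, the map $\varphi^s$ on $A$ extends to a continuous equivariant ring map $R\to B^+_{\mathrm{cris}}$.*

*Proof.* We have $|\xi|=1/p$, so $|\xi^n/n!|\le1$. This gives the first map. Now let $n>0$ and $|p^{-n}[x]|\le1$. Then $v(x^{p^s})\ge p^sn/\sqrt2\ge pn$, so $\varphi^s(p^{-n}[x])\in([p^\flat]^p/p)^nA$. Thus $\varphi^s$ maps the unit ball of $A[1/p]$ into $A_{\mathrm{cris}}$. This gives the second map. ∎

Put $T_j=q^{1/p^j}-1$. We have $T_j\equiv[\varepsilon^{1/p^j}-1]\bmod pA$ and $v(\varepsilon^{1/p^j}-1)=p^{1-j}/(p-1)$. Therefore
$$|T_1|\le p^{-1/(p-1)},\qquad |T_j|=p^{-\sqrt2\,p^{1-j}/(p-1)}\in(1/p,1)\quad(j\ge2).$$
Also $T_0/T_1\in\ker\theta$, so $|T_0|\le|T_1|/p$. Hence the element $c=T_1T_2$ satisfies
$$|q-1|<|c|<|T_1|\le p^{-1/(p-1)}. \tag{1}$$

For $j\ge2$ we have $|T_j|\notin p^{\mathbb Q}$. So the closure $E_j$ of $F(T_j)$ is the field of convergent Laurent series $\sum_{n\in\mathbb Z}x_nT_j^n$ with $x_n\in F$. Each nonzero series has a unique largest term, whose exponent we call its *degree*. Let $E$ be the closure of $\bigcup_jE_j$.

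**Lemma 3.** $\Omega^{H_0}=E$.

*Proof.* Clearly $H_0$ fixes $E$. For $x\in k^{\mathrm{pf}}[\varepsilon^{1/p^\infty}]$, the element $[x]$ is the limit of the $p^n$-th powers of lifts of $x^{1/p^n}$ to $\mathcal O_F[q^{1/p^\infty}]$. So $[x]\in E$. By (Q3) and continuity, $A^{H_0}\subset E$.

Let $A'\subset A$ be the ring of elements with finite $H_0$-orbit. It is dense in $A$ by (Q3). Averaging over orbits shows that $E[A']^{H_0}=E$. So every element of $E[A']$ is algebraic over $E$, and its conjugates form its $H_0$-orbit. In particular $E[A']$ is a field, and it is dense in $\Omega$.

Let $x\in\Omega^{H_0}$, and choose $x'\in E[A']$ within $\eta$ of $x$. All conjugates of $x'$ lie within $\eta$ of $x'$. Apply (Q4) and let $\eta\to0$. ∎

**Lemma 4.** $\Omega[\ell]^{G'}=F$.

*Proof.* **Step 1: no $y\in\Omega$ satisfies $gy-y=\log\chi(g)$ for all $g\in G'$.**

Suppose $y$ does. Replace it by the average of $gy-\log\chi(g)$ over $g\in G_F/G'$. The equation then holds on all of $G_F$, and $y\in E$ by Lemma 3. To get a contradiction, it suffices to construct a $G_F$-invariant $F$-linear form $\lambda:E\to F$ with $\lambda(1)\ne0$.

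For $x\in E_j$, let $\operatorname{res}_j(x\,dT_j)$ be the coefficient of $T_j^{-1}$ in $x$. Let $z\in E_j^\times$ have degree $m$. The form $z^n\,dz$ is exact for $n\neq-1$. Writing $z=z_0T_j^m(1+h)$ with $z_0\in F$ and $|h|<1$ gives $dz/z=m\,dT_j/T_j+d\log(1+h)$. Thus substituting a series of degree $m$ for the variable multiplies residues by $m$.

Since $t=p^j\log(1+T_j)$ is a nonzero element of $E_j$, we may put
$$\lambda(x)=p^{-j}\operatorname{res}_j\Big(x\,\frac{dt}{t}\Big)=\operatorname{res}_j\Big(\frac xt\,\frac{dT_j}{1+T_j}\Big)\qquad(x\in E_j).$$
We have $|T_j|=|T_{j+1}|^p$, so $T_j$ has degree $p$ in $T_{j+1}$. Hence $\lambda$ does not depend on $j$. The second formula gives $|\lambda(x)|\le|x/t|$, so $\lambda$ extends to $E$.

An element $g\in G_F$ acts on $E_j$ by a substitution of degree $1$. It preserves $dt/t$, because $gt=\chi(g)t$. So $\lambda$ is invariant. Finally, $p^j\lambda(1)$ is the degree of $\log(1+T_j)$, which is positive.

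**Step 2.** The direct product
$$p^{\mathbb Z}\times[\bar k^\times]\times[\varpi^\flat]^{\mathbb Z}\times\{z:|z-1|<1\}$$
is a $G'$-stable subgroup of $\Omega^\times$ with torsion quotient. So the usual logarithm on the last factor extends uniquely to a homomorphism $\log:\Omega^\times\to\Omega+\mathbb Q\ell$ that kills the first two factors and sends $[\varpi^\flat]$ to $\ell$. It is $G'$-equivariant, and $\log z\in\Omega$ if and only if $|z|\in p^{\mathbb Z}$.

We have $g(\log t)=\log t+\log\chi(g)$. By Step 1, $\log t\notin\Omega$, so $\Omega[\ell]=\Omega[\log t]$. Suppose $\sum_{j\le n}x_j(\log t)^j$ is invariant, with $n\ge1$ and $x_n\neq0$. Comparing the top two coefficients shows that $x_n$ is invariant and that $y=-x_{n-1}/(nx_n)$ contradicts Step 1. Hence $\Omega[\ell]^{G'}=\Omega^{G'}$.

If $z\in\Omega^{G'}$ is nonzero, then $\log z$ is invariant. So $\log z\in\Omega$, and $|z|\in p^{\mathbb Z}$. Thus $\Omega^{G'}$ has uniformizer $p$, and its residue field lies in $\bar k^{G'}=k^{\mathrm{pf}}$. It contains the complete field $F$, so it equals $F$. ∎

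## 5. The projector

For a finitely supported $m\in\mathbb N^{(I)}$, put $K_m=K(b_i^{1/p^{m_i}}:i\in I)$. This is a finite extension of $K$ with the same value group. The elements $b_i^{1/p^{m_i}}$ lift a $p$-basis of its residue field $k_m$. By *enlarging $K$* we mean replacing $(K,b_i)$ by $(K_m,b_i^{1/p^{m_i}})$ and keeping $\varpi$. This does not change $K^{\mathrm{pf}}$, $F$, $G'$, $H$, $\Omega$ or $E$.

The cocycle $a$ embeds $\Delta=(G\cap\ker\chi)/H$ in $\mathbb Z_p^I$, and its image is open. Indeed, $K_0(\mu_{p^\infty})$ has residue field $k$, so the $b_i$ are independent modulo $p$-th powers in it. By Kummer theory $G_{K_0}\cap\ker\chi$ maps onto $\mathbb Z_p^I$, and $G$ is open in $G_{K_0}$.

Enlarging $K$ replaces $a_i$ by $a_i/p^{m_i}$, and replaces $\Delta$ by an arbitrarily small open subgroup. So after enlarging $K$,
$$a:\Delta\xrightarrow{\ \sim\ }\mathbb Z_p^I,\qquad\text{and hence}\qquad G=(G\cap\ker\chi)\,G' . \tag{2}$$
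This persists under further enlargement. Let $\tau_i\in\Delta$ correspond to the $i$-th unit vector. Every neighbourhood of $1$ contains all but finitely many $\tau_i$. For $\gamma\in G'$ and $\tau\in\Delta$ we have $\gamma\tau\gamma^{-1}=\tau^{\chi(\gamma)}$.

Let $X$ be a finite-dimensional $E$-vector space with a continuous semilinear action of $G/H$. Give $X$ the maximum norm with respect to a basis $(e_\nu)$. After enlarging $K$ again,
$$\|\tau e_\nu-e_\nu\|\le|q-1|\qquad\text{for all }\tau\in\Delta\text{ and all }\nu. \tag{3}$$
In particular $\Delta$ acts on $X$ by isometries.

**Proposition 5.** *Assume (2) and (3). There is a continuous $\mathbb Q_p$-linear projector $P:X\to X$ such that:*

1. *$P$ commutes with $G$ and with multiplication by $t$;*
2. *$\|(\tau_i-1)x\|\le|c|\,\|x\|$ for all $x\in PX$ and $i\in I$;*
3. *$\|x-Px\|\le|c|^{-1}\sup_i\|(\tau_i-1)x\|$ for all $x\in X$.*

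*Proof.* Fix $i$ and write $\tau=\tau_i$.

**Step 1: $\tau$ is nearly diagonal.** Let $E_0\subset E$ be the closure of $\bigcup_{j\ge2}\iota(K_0)(T_j)$. We claim that
$$|\tau x-x|\le|q-1|\,|x|\qquad(x\in E_0). \tag{4}$$

Let $\delta$ be the supremum of $|\tau x-x|$ over $x\in\iota(\mathcal O_{K_0})$. For such $x$ we have $\theta(\tau x-x)=0$, so $\delta\le1/p$. By the $p$-basis property, $x$ is a finite sum $\sum_n[b^\flat]^nx_n^p+px'$ with $x_n,x'\in\iota(\mathcal O_{K_0})$. Therefore $\delta\le\max(|q-1|,\delta^p,\delta/p)$, which forces $\delta\le|q-1|$.

So (4) holds on $\iota(K_0)$. It passes to polynomials in $T_j$, since $\tau$ fixes $T_j$ and the norm of a polynomial is that of its largest term. It then passes to quotients and limits. This proves (4).

The description by largest terms also shows that $E_0$ has residue field $k$. Let $\alpha$ run over the finitely supported families in $\mathbb Z[1/p]\cap[0,1)$ indexed by $I$. The residues of the $[b^\flat]^\alpha$ form a $k$-basis of $k^{\mathrm{pf}}$, so these elements are orthonormal over $E_0$. Their span is the field obtained from $E_0$ by adjoining all $[b^\flat]^\alpha$, and this field is dense in $E$. Thus the vectors $[b^\flat]^\alpha e_\nu$ form an orthonormal basis of the $E_0$-Banach space $X$.

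Let $\sigma$ be the continuous $E_0$-linear operator that multiplies $[b^\flat]^\alpha e_\nu$ by $q^{\alpha_i}$. By (3) and (4), in the Banach algebra of bounded $\mathbb Q_p$-linear operators on $X$,
$$\|\tau-\sigma\|\le|q-1|<|c| .$$
If $\alpha_i\ne0$, then $q^{1/p}$ is a $\mathbb Z_p$-power of $q^{\alpha_i}$. In that case $|q^{\alpha_i}-1|\ge|T_1|>|c|$.

**Step 2: lifting an idempotent.** Put $S=(\tau-1)/c$ and $S_0=(\sigma-1)/c$. The operator $U_0=(1-S_0)^{-1}$ is diagonal. Each of its entries either equals $1$ or has absolute value at most $|c/T_1|<1$. So $\|U_0\|\le1$ and $\|U_0^2-U_0\|<1$.

Since $\|S-S_0\|<1$, the geometric series shows that $U=(1-S)^{-1}$ exists and that $\|U-U_0\|<1$. Hence
$$\|U\|\le1,\qquad\|U^2-U\|<1 .$$
Starting from $U$, the usual iteration $Z\mapsto3Z^2-2Z^3$ therefore converges to an idempotent $P_i$ with $\|P_i-U\|<1$. It is a limit of integer polynomials in $U$. Since $\Delta$ is abelian and fixes $c$ and $t$, the $P_i$ commute with $\Delta$, with $t$ and with each other.

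On $P_iX$ we have $\|U-1\|<1$, and on $\ker P_i$ we have $\|U\|<1$. As $S=1-U^{-1}$, it follows that
$$\|S|_{P_iX}\|<1,\qquad\|Sx\|\ge\|x\|\quad(x\in\ker P_i). \tag{5}$$
Consequently
$$P_iX=\{x:S^nx\to0\},\qquad\|x-P_ix\|\le\|S(1-P_i)x\|\le\|Sx\| . \tag{6}$$

**Step 3: $P_i$ commutes with each $\gamma\in G'$.** Since $\tau$ is an isometry, $\|(\tau^z-1)x\|\le\|(\tau-1)x\|$ for $z\in\mathbb N$. By continuity this holds for $z\in\mathbb Z_p$. Taking $z=\chi(\gamma)^{-1}$ gives
$$\|S^n\gamma x\|=|c|^{-n}\|\gamma(\tau^z-1)^nx\|\le\|\gamma\|\,\|S^nx\| .$$
By (6), $P_iX$ is stable under $G'$. So $\gamma P_i\gamma^{-1}$ and $P_i$ have the same image. They also commute, because
$$\gamma U\gamma^{-1}=\big(1-(\tau^{\chi(\gamma)}-1)/\gamma(c)\big)^{-1}$$
commutes with $U$. Commuting idempotents with the same image are equal.

**Step 4.** Put $P=\prod_iP_i$. If $I$ is infinite, the product converges pointwise, since $\|P_i\|\le1$ and $\|x-P_ix\|\le|c|^{-1}\|(\tau_i-1)x\|\to0$. It is a projector of norm at most $1$ onto $\bigcap_iP_iX$. Assertion 1 follows from Steps 2 and 3 and from (2). Assertions 2 and 3 follow from (5) and (6). ∎

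## 6. Proof of the remaining implication

We first remove the word "potentially" from the hypothesis.

**Lemma 6.** *Every finite extension $L'/K^{\mathrm{pf}}$ in $C$ equals $L^{\mathrm{pf}}$ for some finite extension $L/K$ and some lifted $p$-basis of $L$.*

*Proof.* Let $e$ and $f$ be the ramification index and residue degree of $L'/K^{\mathrm{pf}}$. By Krasner's lemma, $L'=K^{\mathrm{pf}}(x)$, where $x$ is a root of a polynomial of degree $ef$ over some $K_m$. The union of the fields $K_m(x)$ is dense in $L'$. So for large $m$, the field $L=K_m(x)$ contains a uniformizer of $L'$, and its residue field $k_L$ contains a generator $y$ of $k_{L'}/k^{\mathrm{pf}}$.

Then $[k_L:k_m]\le f$, while $y$ has separable degree $f$ over $k_m$. So $k_L/k_m$ is separable, and the $b_i^{1/p^{m_i}}$ lift a $p$-basis of $k_L$. For this choice, $L^{\mathrm{pf}}=L'$. ∎

Replacing $K$ by such an $L$, we may assume that $V|_{G'}$ is crystalline or semi-stable. Let $d=\dim V$.

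**The space of periods.** Choose a $G'$-invariant basis of $B_{\mathrm{cris}}\otimes V$, or of $B_{\mathrm{st}}\otimes V$. Tate twists do not affect the theorem, so we may assume that this basis lies in $B^+_{\mathrm{cris}}[\ell]\otimes V$. By Lemma 2, it maps to a $G'$-invariant basis $v_1,\dots,v_d$ of $R[1/t][\ell]\otimes V$ contained in
$$Y=R[\ell]_{\le N}\otimes V .$$
Here $N$ bounds the degree in $\ell$. **In the crystalline case we take $N=0$.** This is the only difference between the two cases.

Put $X=(\Omega[\ell]_{\le N}\otimes V)^H$. Invariant vectors that are independent over the fixed field $\Omega^H$ are independent over $\Omega$. So $X$ is finite-dimensional over $\Omega^H$. By Lemma 3, $[\Omega^H:E]\le[H_0:H]$, so $X$ is finite-dimensional over $E$. Fix an $E$-basis and the corresponding norm on $X$. As $E$ is complete, this norm defines the topology induced from $\Omega[\ell]_{\le N}\otimes V$.

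Expanding in the basis $(v_j)$ and applying Lemma 4 gives
$$D:=X^{G'}=Fv_1\oplus\dots\oplus Fv_d\ \subset\ Y. \tag{7}$$

**An analytic basis.** Enlarge $K$ so that (2) and (3) hold, and so that all $\|(\tau-1)v_j\|$ with $\tau\in\Delta$ are as small as we please. By Proposition 5, the vectors $w_j=Pv_j$ lie in $D$ and are as close to the $v_j$ as we please. So we may assume that $w_1,\dots,w_d$ is an $F$-basis of $D$.

On the Banach space $PX$ we have $\|\tau_i-1\|\le|c|<p^{-1/(p-1)}$. So the commuting operators $\nabla_i=\log\tau_i$ are defined there, and
$$\|\nabla_ix\|\le\|(\tau_i-1)x\|,\qquad\tau_i^z=\exp(z\nabla_i),\qquad\gamma\nabla_i\gamma^{-1}=\chi(\gamma)\nabla_i$$
for $z\in\mathbb Z_p$ and $\gamma\in G'$.

We use multi-indices $n\in\mathbb N^{(I)}$. For $x\in PX$, the norm of $\nabla^nx/n!$ is at most $(|c|\,p^{1/(p-1)})^{|n|}\|x\|$. It is also at most $|c|^{-1}\|(\tau_i-1)x\|$ whenever $n_i>0$. So this family tends to $0$, meaning that only finitely many of its terms exceed any given positive bound. Moreover
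$$\tau x=\sum_na(\tau)^n\,\frac{\nabla^nx}{n!}\qquad(\tau\in\Delta,\ x\in PX). \tag{8}$$
Indeed, this holds when $a(\tau)$ is finitely supported, and both sides are continuous in $\tau$.

**The Taylor series.** Choose $s\ge2$ with $|p^s/t|\le1$. For $w\in\{w_1,\dots,w_d\}$, put
$$y_n=\Big(\frac{p^s}{t}\Big)^{|n|}\frac{\nabla^nw}{n!}\in PX .$$
Then $y_n\to0$. The group $G'$ acts on both $t$ and $\nabla_i$ through $\chi$, so it fixes $y_n$. By (7), **$y_n$ lies in $Y$, in spite of the division by $t$.** Applying (8) to $y_n$ gives
$$\tau y_n=\sum_m\binom{n+m}{n}\Big(\frac{a(\tau)\,t}{p^s}\Big)^my_{n+m}\qquad(\tau\in\Delta). \tag{9}$$

Extend the map $\varphi^s$ of Lemma 2 to a $G$-equivariant ring map $\Phi:R[1/t][\ell]\to B_{\mathrm{st}}$ by $\ell\mapsto p^s\ell$. Write $\Phi$ also for $\Phi\otimes\mathrm{id}_V$. It is continuous on $Y$, and $\Phi(t/p^s)=t$.

The elements
$$u_i=\log\big([b_i^\flat]/b_i\big)=\log(1+r_i/b_i)\in A_{\mathrm{cris},K}$$
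satisfy $gu_i=u_i+a_i(g)t$. Since $y_n\to0$, the series
$$f(w)=\sum_n(-u)^n\,\Phi(y_n)$$
converges in the $p$-adic Banach space $B^+_{\mathrm{cris},K}[\ell]_{\le N}\otimes V$.

The group $G'$ fixes every term of this series. For $g\in G\cap\ker\chi$, formula (9) and the binomial theorem give
$$g\,f(w)=\sum_{n,m}\binom{n+m}{n}\big(-u-a(g)t\big)^n\big(a(g)t\big)^m\,\Phi(y_{n+m})=f(w).$$
The rearrangement is valid because the terms tend to $0$. By (2), $f(w)$ is $G$-invariant.

**Independence.** Let $\rho:B_{\mathrm{st},K}\to B_{\mathrm{st}}$ be the retraction that kills the $r_i$ and their divided powers. It kills the $u_i$, so $\rho(f(w_j))=\Phi(w_j)$. The $w_j$ form a basis of $R[1/t][\ell]\otimes V$, so the $\Phi(w_j)$ form a basis of $B_{\mathrm{st}}\otimes V$. The ring map $\rho$ is injective on the field $K_0$. Therefore $f(w_1),\dots,f(w_d)$ are linearly independent over $K_0$.

We have found $d$ independent $G$-invariants in $B_{\mathrm{st},K}\otimes V$, and they lie in $B_{\mathrm{cris},K}\otimes V$ when $N=0$. By (Q1), $V$ is semi-stable, respectively crystalline, over the present field $K$. This field is a finite extension of the original one. Together with §3, this proves Theorem 1. ∎

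## 7. The monodromy theorem

As in [M2], Theorem 1 reduces the $p$-adic monodromy theorem to the case of a perfect residue field. No finiteness assumption on $I$ is now needed.

**Corollary 7** (Morita for finite $I$; the equivalence of (a) and (c) is due to Ohkubo in general). *The following are equivalent:*

- *(a) $V$ is de Rham over $K$;*
- *(b) $V$ is de Rham over $K^{\mathrm{pf}}$;*
- *(c) $V$ is potentially semi-stable over $K$.*

*Proof.* The implications (c) ⇒ (a) ⇒ (b) are formal, by Hilbert 90 and specialization of period rings [Oh, §4]. Assume (b). By Berger's monodromy theorem for perfect residue fields [Be, Théorème 0.7], $V$ is potentially semi-stable over $K^{\mathrm{pf}}$. Theorem 1 gives (c). ∎
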